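# Infinitary classification of mixed abelian groups without decomposition bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacoby and Loth classified modules with a partial decomposition basis up to $L_{\infty\omega}$-equivalence. We remove that hypothesis. An arbitrary module over a principal ideal domain is determined up to $L_{\infty\omega}$-equivalence by its Ulm invariants and a vector space recording the asymptotic behaviour of heights. Over $\mathbb Z$ and $\mathbb Z_{(p)}$ we then give complete numerical invariants for a class that contains all modules with partial decomposition bases and all direct sums of modules of finite rank. We also treat bounded quantifier rank and $L_{\kappa\omega}$. As an application, Kaplansky's first test problem has a positive answer for countable abelian groups that are direct sums of groups of finite torsion-free rank.

## 1. Introduction

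### Previous results

Barwise and Eklof [BE] classified torsion groups in $L_{\infty\omega}$ by Ulm invariants. Jacoby and Loth [JL1, Theorem 4.7] proved that two $\mathbb Z_{(p)}$-modules with partial decomposition bases are $L_{\infty\omega}$-equivalent exactly when their Ulm and Warfield invariants, truncated at $\omega$, agree. The strongest extensions I know are:

- the global version, over $\mathbb Z$ [JL2];
- the version for bounded quantifier rank [JLLS, JL3];
- Loth's version for $L_{\kappa\omega}$ [Lo].

All of these assume a partial decomposition basis, which splits the height function into pieces of rank one.

Without that assumption, Rotman and Yen [RY] (finite rank) and Bang [Ba] (any rank) classified countably generated reduced modules over a *complete* discrete valuation ring. Their invariants are Ulm invariants and classes of height functions. Passing to the completion to study the incomplete local case is also an old idea (see Stratton [St]), and I claim no novelty for the countably generated local case of Theorem A below. Over $\mathbb Z$, Megibben [Me] classified countable groups of rank one. Arnold and Vinsonhaler [AV] gave isomorphism invariants for a class that properly contains the Warfield groups and is built from certain Butler groups.

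### Notation

Throughout, $R$ is a principal ideal domain that is not a field, and $K$ is its field of fractions. For a prime $p$ of $R$, let $O_p$ be the $p$-adic completion of $R$. For an $R$-module $G$ put
$$\hat G_p=O_p\otimes G,\qquad V(G)=K\otimes G .$$
The image of $a\in G$ in $V(G)$ is $\bar a$, the *rank* of $G$ is $\dim V(G)$, and $tG$ is the torsion submodule. If $S\le G$, then $\hat S_p\le\hat G_p$ by flatness.

The submodules $p^\sigma G$ and the $p$-height $|x|$ are defined as usual. A *level* is an ordinal or $\infty$. The symbol $\infty$ exceeds all ordinals, and $\infty+1=\infty+\omega=\infty$. Put
$$\hat u_p(\sigma,G)=\min\{\omega,\dim p^\sigma G[p]/p^{\sigma+1}G[p]\},\qquad \hat d_p(\sigma,G)=\min\{\omega,\dim p^\sigma G[p]\},$$
and $\hat u_p(\infty,G)=\hat d_p(\infty,G)$.

Two modules have the *same Ulm invariants* if all their $\hat u_p(\sigma)$ agree, including $\sigma=\infty$. Then all $\hat d_p(\sigma)=\min\{\omega,\sum_{\tau\ge\sigma}\hat u_p(\tau)\}$ agree too. They have the *same Ulm data below $\alpha$* if both $\hat u_p(\sigma)$ and $\hat d_p(\sigma)$ agree for all $p$ and all $\sigma<\alpha$.

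We use the language of $R$-modules. For $\mathbb Z$ and $\mathbb Z_{(p)}$, the language of groups gives the same notions. We write $\equiv_\infty$ for $L_{\infty\omega}$-equivalence and $\equiv^\beta$ for equivalence up to quantifier rank $\beta$. The language $L_{\kappa\omega}$ consists of the formulas with fewer than $\kappa$ subformulas.

### The germ space

For a tuple $a\in G^n$ let
$$L_{p,\sigma}(a)=\Big\{\lambda\in O_p^n:\ \sum_i\lambda_i\otimes a_i\in p^\sigma\hat G_p\Big\}.$$
Tuples $v\in V(G)^n$ and $w\in V(H)^n$ have the *same germ* if there are $0\neq r\in R$, $a\in G^n$ and $b\in H^n$ such that
$$\bar a=rv,\qquad \bar b=rw,\qquad L_{p,\sigma}(a)=L_{p,\sigma}(b)\ \text{ for all }p,\sigma .$$
This is an equivalence relation, because two tuples with the same image in $V(G)$ agree after multiplication by a nonzero scalar.

The *germ space* of $G$ is the vector space $V(G)$ with one predicate for each germ occurring in the modules under discussion. It is unchanged when a torsion summand is added to $G$. For a $\mathbb Z_{(p)}$-module of rank one, its isomorphism type is just the equivalence class of the Ulm sequence of an element of infinite order.

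We also need maps. Let $S\le G$ be finitely generated and let $\alpha$ be a level. A homomorphism $f:S\to H$ is *$\alpha$-contractive* if
$$\hat f_p(\hat S_p\cap p^\sigma\hat G_p)\subseteq p^\sigma\hat H_p\qquad\text{for all $p$ and all }\sigma\le\alpha .$$
An isomorphism $f:S\to T\le H$ is an *$\alpha$-isometry* if $f$ and $f^{-1}$ are $\alpha$-contractive. An *isometry* is an $\infty$-isometry. We write $\bar f:K\bar S\to K\bar T$ for the induced linear map.

Let $\theta:A\to B$ be a linear map between finite-dimensional subspaces of $V(G)$ and $V(H)$. A *lattice* for $A$ is a finitely generated free submodule $F\le G$ whose image spans $A$. A *lift* of $\theta$ is a homomorphism $F\to H$, defined on a lattice, that induces $\theta$. Lifts exist, and any two agree on $rF$ for some $r\ne0$.

Call $\theta$ an *$\alpha$-map* if it has an $\alpha$-contractive lift. Shrinking lattices shows that sums and composites of $\alpha$-maps are $\alpha$-maps. It also shows that a linear bijection is an *$\alpha$-isomorphism* (an invertible $\alpha$-map) exactly when some lift is an $\alpha$-isometry. Hence the $\infty$-isomorphisms are exactly the isomorphisms between finitely generated substructures of germ spaces.

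### The new results

**Theorem A.** *Let $G,H$ be arbitrary $R$-modules. Then $G\equiv_\infty H$ if and only if $G$ and $H$ have the same Ulm invariants and $V(G)\equiv_\infty V(H)$. Moreover, if the Ulm invariants agree, then:*

1. *For finite tuples $a,b$, we have $(G,a)\equiv_\infty(H,b)$ if and only if $a\mapsto b$ defines an isometry and $(V(G),\bar a)\equiv_\infty(V(H),\bar b)$.*
2. *If $G,H$ are countably generated, every isomorphism of germ spaces $V(G)\to V(H)$ is induced by an isomorphism $G\to H$.*

For torsion-free $G$, the germ space carries the same information as $G$. So Theorem A is a classification relative to $V(G)$. One cannot expect a simple list of invariants for all groups, since torsion-free abelian groups are Borel complete [PS, LU]. The next theorem gives numerical invariants for a large class.

A finite-dimensional subspace $A\le V(G)$ is *$\alpha$-split* if, for every finite-dimensional $W\supseteq A$, some $\alpha$-map $W\to A$ is the identity on $A$. *Split* means $\infty$-split, and this implies $\alpha$-split for all $\alpha$. Call $G$ **block-separable** if every finite subset of $V(G)$ lies in a split subspace.

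Let $\Sigma_\alpha(G)$ be the set of $\alpha$-isomorphism types of $\alpha$-split subspaces of $V(G)$. For a finite-dimensional germ space $X$, define the generalized Warfield invariant
$$\hat w(X,G)=\sup\{n<\omega: X^n\in\Sigma_\infty(G)\}\le\omega .$$

**Theorem B.** *Suppose all residue fields $R/pR$ are finite, as for $\mathbb Z$ and $\mathbb Z_{(p)}$. The class of block-separable modules is closed under $\equiv_\infty$. It contains all modules with a partial decomposition basis and all direct sums of modules of finite rank. For $G,H$ in this class, the following are equivalent:*

1. *$G\equiv_\infty H$.*
2. *$G,H$ have the same Ulm invariants, and $\hat w(X,G)=\hat w(X,H)$ for all $X$.*
3. *$G,H$ have the same Ulm invariants, and $\Sigma_\infty(G)=\Sigma_\infty(H)$.*

Thus the rank-one pieces of [JL1, JL2] may be replaced by arbitrary pieces of finite rank. This holds although such pieces fail the Krull–Schmidt theorem and, over $\mathbb Z$, fail cancellation [Ar1, Ar2].

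To treat bounded quantifier rank, define sets $J_\beta$ recursively. A map $\theta:A\to B$ between finite-dimensional subspaces of $V(G)$ and $V(H)$ is in $J_\beta$ if:

- it is an $\omega(\beta+1)$-isomorphism;
- for all $\gamma<\beta$, $v\in V(G)$ and $w\in V(H)$, it has an extension in $J_\gamma$ with domain $A+Kv$, and one with range $B+Kw$.

Write $V(G)\sim_\beta V(H)$ if the map $0\to0$ is in $J_\beta$.

**Theorem C.** *Let $\delta=\omega\delta$ be a nonzero ordinal.*

1. *For arbitrary $R$-modules, $G\equiv^\delta H$ if and only if they have the same Ulm data below $\delta$ and $V(G)\sim_\beta V(H)$ for all $\beta<\delta$.*
2. *Suppose $R$ has finite residue fields and $G,H$ are block-separable. Then $G\equiv^\delta H$ if and only if they have the same Ulm data below $\delta$ and $\Sigma_\alpha(G)=\Sigma_\alpha(H)$ for all $\alpha<\delta$. If $\delta=\kappa$ is a cardinal greater than $|R|$, this is also equivalent to $L_{\kappa\omega}$-equivalence.*

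The following consequences do not mention germs.

**Corollary D.** *Let $G,H$ be abelian groups.*

1. *If $tG\equiv_\infty tH$ and $G\oplus T\equiv_\infty H\oplus T'$ for some torsion groups $T,T'$, then $G\equiv_\infty H$.*
2. *If $G,H$ are direct sums of torsion-free groups of finite rank, then $G\equiv_\infty H$ if and only if they have the same direct summands of finite rank, up to isomorphism.*
3. *If $G,H$ are direct sums of possibly mixed groups of finite rank, and each is isomorphic to a direct summand of the other, then $G\equiv_\infty H$.*

*For countable $G,H$, the relation $G\equiv_\infty H$ can be read as $G\cong H$ in each part.*

We use Karp's theorem in two standard forms [Bar]. First, two tuples are $\equiv_\infty$-equivalent exactly when they are matched by a member of a back-and-forth family of isomorphisms between finitely generated substructures. Second, $(G,a)\equiv^\beta(H,b)$ exactly when $a\mapsto b$ defines an isomorphism of the generated submodules and, for every $\gamma<\beta$, each one-element extension of either tuple can be matched up to $\equiv^\gamma$.

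## 2. Heights in the completion

When $p$ is fixed, we write $O$ and $\hat G$ for $O_p$ and $\hat G_p$.

**Lemma 1.**

(a) *The map $G\to\hat G$ induces $G[p]\cong\hat G[p]$. If $c\in G$, $y\in\hat G$ and $py=1\otimes c$, then there is $b\in G$ with $pb=c$ and $1\otimes b=y$.*

(b) *The map $G\to\hat G$ preserves $p$-heights. Hence $G$ and $\hat G$ have the same $\hat u_p$ and $\hat d_p$.*

(c) *Let $A$ be a finitely generated submodule of an $O$-module $M$. Every coset of $A$ has an element of maximal height, and $p^\sigma(M/A)=(p^\sigma M+A)/A$.*

*Proof.* (a) Since $O$ is flat and $O/pO=R/pR$, we have $G[p]\cong\hat G[p]$ and $G/pG\cong\hat G/p\hat G$. The second isomorphism gives $c=pb_0$ with $b_0\in G$. Then $y-1\otimes b_0\in\hat G[p]$, so we can correct $b_0$ by an element of $G[p]$.

(b) Homomorphisms do not lower heights. Conversely, $1\otimes c\in p^\sigma\hat G$ implies $c\in p^\sigma G$, by induction on $\sigma$ using (a) at successor steps.

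(c) This is classical; compare [Ro]. Finitely generated modules over a complete discrete valuation ring are linearly compact: a chain of cosets of submodules has nonempty intersection. Apply this to the nonempty sets among the $(x+A)\cap p^\sigma M$. An element of their intersection has maximal height in $x+A$. The formula follows by induction on $\sigma$, using such an element at limit steps. ∎

The modules $L_{p,\sigma}(a)$ involve scalars outside $R$, but they are still controlled by formulas in $G$.

**Lemma 2.** *Let $\alpha$ be an ordinal. Each of the following conditions is expressed, uniformly in the module, by a formula of quantifier rank at most $\alpha$ with at most $|R|+|\alpha|$ subformulas:*

- *$L_{p,\sigma}(x)\subseteq L_{p,\sigma}(y)$ for all $p$ and all $\sigma\le\alpha$;*
- *$L_{p,\sigma}(x)=L_{p,\sigma}(b)$ for all $p$ and all $\sigma\le\alpha$, where $b$ is a fixed tuple in some module.*

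*In particular, if $(G,a)\equiv^\alpha(H,b)$, then $a\mapsto b$ defines an $\alpha$-isometry.*

*Proof.* Let $a\in G^n$, $r\in R^n$, $k<\omega$ and $S=\langle p^ka_1,\dots,p^ka_n\rangle$. Since $\hat G/\hat S=\widehat{G/S}$, Lemma 1(b),(c) gives
$$r\in L_{p,\sigma}(a)+p^kO^n\iff 1\otimes(r\cdot a)\in p^\sigma\hat G+\hat S\iff r\cdot a+S\in p^\sigma(G/S).$$
The last condition is $\psi_\sigma(r\cdot a;p^ka)$, where $\psi_0$ is true, we take conjunctions at limits, and
$$\psi_{\sigma+1}(z;x)=\exists z'\Big(\psi_\sigma(z';x)\wedge\bigvee_{t\in R^n}z-pz'=t\cdot x\Big).$$
The formula $\psi_\sigma$ has rank $\sigma$ and at most $|R|+|\sigma|$ subformulas.

Submodules of $O^n$ are closed, and $R^n$ is dense in $O^n$. So $L\subseteq L'$ holds exactly when $R^n\cap(L+p^kO^n)\subseteq L'+p^kO^n$ for all $k$. Both conditions of the lemma are therefore Boolean combinations of instances of the $\psi_\sigma$, of the stated size. ∎

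Likewise, "$\hat u_p(\sigma)\ge n$" and "$\hat d_p(\sigma)\ge n$" are expressed by sentences of rank less than $\sigma+\omega$ with at most $|R|+|\sigma|$ subformulas. In particular $\equiv_\infty$ preserves the Ulm invariants. For $\hat u_p(\infty)$, use $\hat d_p(\sigma)$ with $\sigma$ beyond the lengths of both modules.

## 3. Extending isometries

The following uniform Artin–Rees lemma takes the place of a decomposition basis.

**Lemma 3.** *Let $P$ be a finitely generated $O$-module, $A\le P$, and $N<\omega$. Let $(P_\sigma)$ be a descending chain of submodules indexed by a well-ordered set. There is one $n<\omega$ such that, for all $\sigma$,*
$$P_\sigma\cap(A+p^nP)\subseteq(P_\sigma\cap A)+(P_\sigma\cap p^NP).$$

*Proof.* Put $Q_\sigma=(P_\sigma\cap A)+p^NP$, and first fix $\sigma$. By the Artin–Rees lemma, for all large $n$,
$$(P_\sigma+A)\cap p^nP\subseteq p^N(P_\sigma+A).$$
Let $x=z+y\in P_\sigma$ with $z\in A$ and $y\in p^nP$. Then $y=p^N(x'+z')$ with $x'\in P_\sigma$ and $z'\in A$. So $x-p^Nx'=z+p^Nz'\in P_\sigma\cap A$. Hence, for all large $n$,
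$$P_\sigma\cap(A+p^nP)\subseteq Q_\sigma. \tag{1}$$

Since $P/p^NP$ has finite length, the chain $(Q_\sigma)$ takes only finitely many values. For each value, take the least index at which it occurs. Choose $n$ so that (1) holds at these finitely many indices.

For any $\sigma$, one of these indices $\tau\le\sigma$ has $Q_\tau=Q_\sigma$. As $P_\sigma\subseteq P_\tau$, (1) holds at $\sigma$ too. Intersect (1) with $P_\sigma$ and apply the modular law. ∎

**Lemma 4 (raising the rank).** *Let $f:S\to T$ be an $\alpha$-isometry, and let $a\in G$ with $\bar a\notin K\bar S$. Let $\theta$ be an $\alpha$-isomorphism with domain $K\bar S+K\bar a$ that extends $\bar f$. Then, for some $r\ne0$, $f$ extends to an $\alpha$-isometry on $S\oplus Rra$ that induces $\theta$.*

*Proof.* After replacing $a$ by a nonzero multiple, $\theta(\bar a)=\bar b$ for some $b\in H$. Put $P=S\oplus Ra$, and extend $f$ to an isomorphism $g:P\to T\oplus Rb$ by $g(a)=b$. For some $t\neq0$, the map $g$ agrees on $tP$ with a lift of $\theta$ that is an $\alpha$-isometry. Thus $g$ is an $\alpha$-isometry on $S$ and also on $tP$.

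Fix $p$, and write $t\hat P=p^N\hat P$. For $\sigma\le\alpha$ consider the submodules
$$P_\sigma=\hat P\cap p^\sigma\hat G,\qquad P'_\sigma=\hat g^{-1}(p^\sigma\hat H)$$
of $\hat P$. They have the same intersection with $\hat S$, and the same intersection with $p^N\hat P$.

Apply Lemma 3 to both chains, with $A=\hat S$. The two right-hand sides coincide and lie in $P_\sigma\cap P'_\sigma$. So there is $n_p$ such that $P_\sigma$ and $P'_\sigma$ have the same intersection with $\hat S+p^{n_p}\hat P$, for all $\sigma\le\alpha$. If $p\nmid t$, we can take $n_p=0$. Now $r=\prod_{p\mid t}p^{n_p}$ works. ∎

The next proof runs the Kaplansky–Mackey argument [KM], in the truncated form of [BE], inside the completion. It then descends to $H$.

**Lemma 5 (dividing by $p$).** *Let $\alpha$ be a level. Suppose $\hat u_p(\sigma,G)=\hat u_p(\sigma,H)$ for $\sigma<\alpha$, and $\hat d_p(\alpha,G)=\hat d_p(\alpha,H)$. If $f:S\to T$ is an $(\alpha+1)$-isometry and $a\in G$ satisfies $pa\in S$, then $f$ extends to an $\alpha$-isometry on $S+Ra$.*

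*Proof.* Assume $a\notin S$. Put $M=\hat G$, $N=\hat H$, $A=\hat S$, $B=\hat T$ and $\varphi=\hat f$. By Lemma 1(a) for $G/S$, we have $1\otimes a\notin A$. Choose $x\in 1\otimes a+A$ of maximal height $\sigma$. Then $px\in A$, and $|x+z|=\min\{\sigma,|z|\}$ for all $z\in A$.

We will find $y\in N\setminus B$ such that
$$py=\varphi(px),\qquad \min\{\alpha,|y+\varphi z|\}=\min\{\alpha,|x+z|\}\quad\text{for all }z\in A. \tag{2}$$

*Case 1: $\sigma\ge\alpha$.* Choose $y_0\in p^\alpha N$ with $py_0=\varphi(px)$. If $y_0\notin B$, put $y=y_0$. Otherwise $x-\varphi^{-1}(y_0)\in p^\alpha M[p]\setminus A$. The spaces $A\cap p^\alpha M[p]$ and $B\cap p^\alpha N[p]$ have the same finite dimension, so the hypothesis on $\hat d_p(\alpha)$ gives $w\in p^\alpha N[p]\setminus B$. Put $y=y_0+w$. Either way $|y|\ge\alpha$, and (2) follows.

In the remaining cases $\sigma<\alpha$, so $\sigma+2\le\alpha+1$. It suffices to find $y$ of height $\sigma$, of maximal height in $y+B$, with $py=\varphi(px)$. Choose $x$ with $|px|\ge\sigma+2$ if this is possible among the elements of height $\sigma$ in its coset.

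*Case 2: $\sigma<\alpha$ and $|px|=\sigma+1$.* Choose $y\in p^\sigma N$ with $py=\varphi(px)$. Then $|py|=\sigma+1$, so $|y|=\sigma$. Suppose $|y+\varphi z|>\sigma$ for some $z\in A$. Then $|z|=\sigma$, so $|x+z|=\sigma$. Also $|p(y+\varphi z)|\ge\sigma+2$, so $|p(x+z)|\ge\sigma+2$. This contradicts the choice of $x$.

*Case 3: $\sigma<\alpha$ and $|px|\ge\sigma+2$.* Let $I(A)$ be the image of $p^\sigma M[p]\cap(A+p^{\sigma+1}M)$ in $p^\sigma M[p]/p^{\sigma+1}M[p]$, and define $I(B)$ likewise. Put
$$A^*=\{z\in A:|z|\ge\sigma,\ |pz|\ge\sigma+2\}.$$
For $z\in A^*$ choose $z'\in p^{\sigma+1}M$ with $pz'=pz$. The assignment $z\mapsto z-z'$ induces an isomorphism $A^*/(A\cap p^{\sigma+1}M)\cong I(A)$. The map $\varphi$ identifies this quotient with its analogue for $B$. So $I(A)$ and $I(B)$ have the same finite dimension.

Choose $x'\in p^{\sigma+1}M$ with $px'=px$. By maximality of $|x|$, the class of $x-x'$ is not in $I(A)$. The hypothesis on $\hat u_p(\sigma)$ therefore gives $w\in p^\sigma N[p]$ outside $B+p^{\sigma+1}N$. Choose $y'\in p^{\sigma+1}N$ with $py'=\varphi(px)$. Then $y=w+y'$ is as required.

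*Descent.* Extend $\varphi$ to an isomorphism $\varphi':A+Ox\to B+Oy$ by $x\mapsto y$. Every element of $A+Ox$ outside $A$ is a unit multiple of an element of $x+A$. So (2) shows that $\varphi'$ preserves heights truncated at $\alpha$.

We have $p\varphi'(1\otimes a)=1\otimes f(pa)$. By Lemma 1(a) there is $b\in H$ with $pb=f(pa)$ and $1\otimes b=\varphi'(1\otimes a)$. In particular $b\notin T$. Hence $a\mapsto b$ extends $f$ to an isomorphism $S+Ra\to T+Rb$. Tensored with $O_p$, this map is $\varphi'$. Tensored with $O_q$ for any other prime $q$, it is $\hat f_q$, since $p$ is a unit of $O_q$. So it is an $\alpha$-isometry. ∎

**Proposition 6.** *Let $\alpha$ be a level. Suppose $G,H$ have the same Ulm data below $\alpha+\omega$ (the same Ulm invariants if $\alpha=\infty$). Let $f:S\to T$ be an $(\alpha+\omega)$-isometry and $a\in G$. Let $\theta$ be an $(\alpha+\omega)$-isomorphism with domain $K\bar S+K\bar a$ that extends $\bar f$. Then $f$ extends to an $\alpha$-isometry on $S+Ra$ that induces $\theta$.*

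*Proof.* Using Lemma 4 if $\bar a\notin K\bar S$, we may assume that $\bar f=\theta$ and $p_1\cdots p_ka\in S$ for some primes $p_i$. Regard $f$ as an $(\alpha+k)$-isometry and apply Lemma 5 $k$ times. ∎

### Proof of Theorem A

Suppose $(G,a)\equiv_\infty(H,b)$. The Ulm invariants agree by Section 2. The maps $c\mapsto d$ with $(G,c)\equiv_\infty(H,d)$ form a back-and-forth family, and they are isometries by Lemma 2. Every vector of a germ space is a scalar multiple of the image of a module element. So the induced linear maps form a back-and-forth family of $\infty$-isomorphisms, and $(V(G),\bar a)\equiv_\infty(V(H),\bar b)$.

Conversely, suppose the Ulm invariants agree. Let $\mathcal J$ be a back-and-forth family of $\infty$-isomorphisms, which we may take to be closed under restriction. By Proposition 6 with $\alpha=\infty$, the isometries $f$ with $\bar f\in\mathcal J$ form a back-and-forth family. This proves (1), and the case of empty tuples is the first assertion.

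For (2), let $\mathcal J$ consist of the finite-dimensional restrictions of the given isomorphism, and go back and forth along generating sequences of $G$ and $H$. ∎

### Proof of Theorem C(1)

We prove two statements for every ordinal $\beta$.

**(i)** *If $G,H$ have the same Ulm data below $\omega\beta$ and $V(G)\sim_\beta V(H)$, then $G\equiv^\beta H$.*

For $\gamma\le\beta$, let $I_\gamma$ be the set of $\omega\gamma$-isometries $f$ with $\bar f\in J_\gamma$. The zero map lies in $I_\beta$. If $\gamma'<\gamma$, then $\omega\gamma'+\omega\le\omega\gamma$. So Proposition 6 with $\alpha=\omega\gamma'$ extends any member of $I_\gamma$ to a member of $I_{\gamma'}$ covering a prescribed element of $G$ or of $H$. Karp's theorem gives (i).

**(ii)** *If $G\equiv^{\omega(\beta+1)}H$, then $G,H$ have the same Ulm data below $\omega\beta$ and $V(G)\sim_\beta V(H)$.*

The Ulm data agree by Section 2. By induction on $\gamma$, if $(G,a)\equiv^{\omega(\gamma+1)}(H,b)$, then $\bar a\mapsto\bar b$ lies in $J_\gamma$. Indeed, Lemma 2 gives the first clause in the definition of $J_\gamma$. Karp's theorem and the induction hypothesis give the second.

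Now $\delta=\omega\delta$ is a limit ordinal, and $\omega(\beta+1)<\delta$ for all $\beta<\delta$. Also $G\equiv^\delta H$ exactly when $G\equiv^\beta H$ for all $\beta<\delta$. So (i) and (ii) give the result. ∎

## 4. Matching split subspaces

In this section $R$ has finite residue fields and the level $\alpha$ is fixed. We prove the following.

**Proposition 7.** *If $G,H$ are block-separable and $\Sigma_\alpha(G)=\Sigma_\alpha(H)$, then there is a nonempty back-and-forth family of $\alpha$-isomorphisms between finite-dimensional subspaces of $V(G)$ and $V(H)$.*

Since cancellation can fail, we cannot simply match isomorphic split subspaces and cancel them. We use a stable range argument for constituents that occur infinitely often, and a finiteness argument for the others. A related phenomenon, that certain infinite direct sums of finitely generated torsion-free modules are determined by their genus, appears in [AHP].

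### The category

Let $\mathcal F$ be the category of finite-dimensional subspaces of germ spaces, with $\alpha$-maps as morphisms. It is modelled on Warfield's category for mixed groups [Wa]. It is additive and $R$-linear. Idempotents split, because the image of an idempotent is again a subspace.

The Hom modules are torsion-free of finite rank. For such a module $M$ we have $\dim M/pM\le\operatorname{rank}M$. So $M/rM$ is finite for every $r\ne0$.

Let $K\mathcal F$ have the same objects and the Hom spaces $K\operatorname{Hom}(X,Y)$. Idempotents split here too. If $e=f/r$ is idempotent, with $f$ in $\mathcal F$, then the inclusion $eX\to X$ and the map $f:X\to eX$ are $\alpha$-maps. Since its Hom spaces are finite-dimensional, $K\mathcal F$ is a Krull–Schmidt category (see [Kr]).

A *type* is an isomorphism class $\tau$ of indecomposable objects of $K\mathcal F$. Choose $Y_\tau\in\tau$ and put
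$$T_\tau(X)=K\operatorname{Hom}(Y_\tau,X)/\operatorname{rad}(Y_\tau,X).$$
Then $T_\tau$ is a $K$-linear functor to vector spaces over the division ring $D_\tau=T_\tau(Y_\tau)$. We use these standard facts.

- The dimension $m_\tau(X)$ of $T_\tau(X)$ is the multiplicity of $Y_\tau$ in $X$. It is zero for all but finitely many $\tau$.
- The map $K\operatorname{Hom}(X,Y)\to\bigoplus_\tau\operatorname{Hom}_{D_\tau}(T_\tau X,T_\tau Y)$ is onto.
- For $X=Y$, its kernel is a nilpotent ideal.

For a set $\Delta$ of types, write $f_\Delta=(T_\tau f)_{\tau\in\Delta}$. Let $\mathcal F_\Delta$ be the quotient of $\mathcal F$ (not of $K\mathcal F$) in which $f$ and $g$ are identified when $f_\Delta=g_\Delta$.

Write $X\preceq Y$ if, for every $r\neq0$, there are morphisms $k:X\to Y$ and $k':Y\to X$ with $k'k\equiv1\pmod{r\operatorname{End}X}$. This relation is transitive, and it holds when $X$ is a summand of $Y$. Moreover,
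$$A\oplus X\preceq A\oplus Y\ \Longrightarrow\ X\preceq Y. \tag{3}$$
Indeed, the category $\mathcal F/r\mathcal F$ has finite Hom sets. Its idempotent completion is therefore Krull–Schmidt, and $A$ can be cancelled there.

The next lemma is in the spirit of Bass's stable range arguments and Roiter's replacement theorem for lattices.

**Lemma 8.** *Let $\Delta$ be a set of types, and let $g:A\to B$ have a left inverse in $\mathcal F_\Delta$. Suppose $A\preceq B$, and $m_\tau(C)\ge m_\tau(A)$ for all $\tau\notin\Delta$. Then there is a split monomorphism $f:A\to B\oplus C$ in $\mathcal F$ with $f_\Delta=(g,0)_\Delta$.*

*Proof.* Put $E=\operatorname{End}A$, and consider the ideals
$$J=\{x\in E:x_\Delta=0\},\qquad N=\{x\in E:T_\tau x=0\text{ for all }\tau\}.$$
The ideal $N$ is nilpotent. Choose $l:B\to A$ with $lg\equiv1\pmod J$.

By the surjectivity above, and after clearing denominators, there are $h:A\to C$, $h':C\to A$ and $r\ne0$ such that $h_\Delta=0$ and $T_\tau(h'h)=r$ for all $\tau\notin\Delta$. Thus
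$$rx-xh'h\in N\qquad\text{for all }x\in J. \tag{4}$$
Since $A\preceq B$, choose $k:A\to B$ and $k':B\to A$ with $k'k\equiv1\pmod{rE}$.

Let $\Lambda$ be the quotient of the finite ring $E/rE$ by its Jacobson radical. It is semisimple, so the image of $J$ in $\Lambda$ is generated by a central idempotent. Choose $e\in J$ mapping to this idempotent, and put
$$g'=g(1-e)+ke,\qquad l'=(1-e)l+ek'.$$
Then $g'_\Delta=g_\Delta$ and $l'g'\equiv1\pmod J$. In $\Lambda$, the cross terms of $l'g'$ vanish and the other two terms are $1-e$ and $e$. So $l'g'$ maps to $1$ in $\Lambda$, and is therefore a unit modulo $rE$.

Let $f=(g',h)$, and let $I=\operatorname{Hom}(B\oplus C,A)f$. This is a left ideal of $E$ containing $l'g'$ and $h'h$. Consider $Q=E/(I+N)$. From $I+J=E$ and (4) we get $rQ=0$. From $I+rE=E$ we get $rQ=Q$. Hence $Q=0$. As $N$ is nilpotent, $I=E$, so $f$ has a left inverse. ∎

### Split systems

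A *split system* $\mathcal W=(W_i)$ is a directed system in $\mathcal F$ whose transition maps are split monomorphisms. Put $m_\tau(\mathcal W)=\sup_i m_\tau(W_i)\le\omega$. Call $\tau$ *finite* if $m_\tau(\mathcal W)<\omega$.

Let $\Delta$ be a finite set of finite types. A member $W_i$ is *$\Delta$-full* if $m_\tau(W_i)=m_\tau(\mathcal W)$ for all $\tau\in\Delta$. All sufficiently large members are $\Delta$-full. A transition map between $\Delta$-full members is invertible in $\mathcal F_\Delta$, since a retraction is a two-sided inverse there by counting dimensions. So the $\Delta$-full members define a single object $\mathcal W_\Delta$ of $\mathcal F_\Delta$.

Write $\mathcal W\approx\mathcal W'$ if the following hold.

(a) $m_\tau(\mathcal W)=m_\tau(\mathcal W')$ for all $\tau$.

(b) Each member of either system is $\preceq$ some member of the other.

(c) $\mathcal W_\Delta\cong\mathcal W'_\Delta$ in $\mathcal F_\Delta$, for every finite set $\Delta$ of finite types.

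This relation is symmetric and is unaffected by passing to cofinal subsystems. For $\Delta\subseteq\Delta'$, an isomorphism $\mathcal W_{\Delta'}\to\mathcal W'_{\Delta'}$ restricts to an isomorphism $\mathcal W_\Delta\to\mathcal W'_\Delta$.

**Lemma 9.** *Let $\mathcal W\approx\mathcal W'$, and let $\Delta$ be a finite set of finite types. There is an isomorphism $\varphi:\mathcal W_\Delta\to\mathcal W'_\Delta$ that extends to an isomorphism $\mathcal W_{\Delta'}\to\mathcal W'_{\Delta'}$ for every finite set $\Delta'\supseteq\Delta$ of finite types.*

*Proof.* Fix a $\Delta$-full member $W$. Let $E=\operatorname{End}W$, and let $E_\Delta$ be the endomorphism ring of $W$ in $\mathcal F_\Delta$. Choose $c\in E$ and $r\ne0$ with $T_\tau c=r$ for $\tau\in\Delta$ and $T_\tau c=0$ otherwise. The group
$$\Gamma=\ker\big(E_\Delta^\times\to(E_\Delta/rE_\Delta)^\times\big)$$
has finite index in $E_\Delta^\times=\operatorname{Aut}\mathcal W_\Delta$.

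Let $u\in\Gamma$. Write $u=1+rx_\Delta$ and $u^{-1}=1+ry_\Delta$ with $x,y\in E$. Every $T_\tau$ sends $1+cx$ and $1+cy$ to mutually inverse maps. So $1+cx$ is invertible modulo a nilpotent ideal, and hence is an automorphism of $W$. It induces $u$, and it extends to any larger member by the identity on a complement. Therefore every $u\in\Gamma$ extends to an automorphism of every $\mathcal W_{\Delta'}$.

Let $P_{\Delta'}$ be the set of isomorphisms $\mathcal W_\Delta\to\mathcal W'_\Delta$ that extend to $\Delta'$. It is nonempty by (c), and it is a union of $\Gamma$-orbits. These sets form a downward directed family, and there are only finitely many $\Gamma$-orbits. So they have a common element. ∎

If $\iota:A\to W_i$ is a split monomorphism, the cokernels $W_j/A$ for $j\ge i$ form a split system, which we denote by $\mathcal W/\iota$.

**Lemma 10.** *Let $\mathcal W\approx\mathcal W'$, and let $\iota$ be a split monomorphism from $A$ to a member of $\mathcal W$. There is a split monomorphism $f$ from $A$ to a member of $\mathcal W'$ such that $\mathcal W/\iota\approx\mathcal W'/f$.*

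*Proof.* Let $\Delta$ be the set of finite types $\tau$ with $m_\tau(A)>0$, and take $\varphi$ from Lemma 9. By (b), there is a $\Delta$-full member $B$ of $\mathcal W'$ with $A\preceq B$. Represent $\varphi\iota$ by a morphism $g:A\to B$. It has a left inverse in $\mathcal F_\Delta$.

Every type that occurs in $A$ and is not in $\Delta$ has infinite multiplicity in $\mathcal W'$. So some larger member $B\oplus C$ of $\mathcal W'$ has $m_\tau(C)\ge m_\tau(A)$ for all $\tau\notin\Delta$. Lemma 8 gives a split monomorphism $f:A\to B\oplus C$ with $f=\varphi\iota$ in $\mathcal F_\Delta$.

We check the three conditions for the quotient systems. Condition (a) follows by subtracting $m_\tau(A)$; in particular, the finite types are unchanged. Condition (b) follows from (3).

For (c), it suffices to treat sets $\Delta'\supseteq\Delta$. Extend $\varphi$ to an isomorphism $\psi:\mathcal W_{\Delta'}\to\mathcal W'_{\Delta'}$. Since $T_\tau A=0$ for $\tau\in\Delta'\setminus\Delta$, we have $\psi\iota=f$ in $\mathcal F_{\Delta'}$. So $\psi$ induces an isomorphism between the cokernels of $\iota$ and $f$ there. Additive functors preserve cokernels of split monomorphisms, so these cokernels are $(\mathcal W/\iota)_{\Delta'}$ and $(\mathcal W'/f)_{\Delta'}$. ∎

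### Proof of Proposition 7

Let $\mathcal W$ and $\mathcal W'$ consist of all $\alpha$-split subspaces of $V(G)$ and $V(H)$, ordered by inclusion. By block-separability, they are split systems that cover the two spaces. A retract of an $\alpha$-split subspace is again $\alpha$-split. Each member of either system is isomorphic to a member of the other, so $\mathcal W\approx\mathcal W'$.

Consider the $\alpha$-isomorphisms $\theta:A\to B$ between members such that $\mathcal W/A\approx\mathcal W'/B$. The map $0\to0$ is one of them.

Given such a $\theta$ and $v\in V(G)$, choose a member $A\oplus C$ of $\mathcal W$ containing $v$, where the sum is direct in $\mathcal F$. Apply Lemma 10 to $\mathcal W/A\approx\mathcal W'/B$ and the map $C\to(A\oplus C)/A$. We obtain a member $B\oplus D$ of $\mathcal W'$ and a split monomorphism $f:C\to(B\oplus D)/B\cong D$ such that
$$\mathcal W/(A\oplus C)\approx\mathcal W'/(B\oplus fC).$$
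So $\theta\oplus f$ is an extension of $\theta$ in the family whose domain contains $v$. The other direction is symmetric. ∎

## 5. Proofs of the remaining results

### Proof of Theorem B

*The class contains the stated modules.* In a direct sum of modules of finite rank, the finite subsums span split subspaces. So such a module is block-separable.

Recall the definitions from [JL1]. A *decomposition set* is an independent set of elements $x_i$ of infinite order such that $|\sum r_ix_i|=\min|r_ix_i|$ at every prime, for all $r_i\in R$. A *partial decomposition basis* is a nonempty family $\mathcal C$ of finite decomposition sets such that, for all $X\in\mathcal C$ and $a\in G$, some $Y\in\mathcal C$ contains $X$ and has $\bar a\in K\bar Y$.

The equation defining a decomposition set persists for coefficients $\lambda_i\in O_p$. To see this, discard the zero coefficients and choose $r_i\in R$ with $\lambda_i-r_i\in p\lambda_iO_p$. Then $|r_ix_i|=|\lambda_ix_i|$. Put $\sigma=\min|\lambda_ix_i|$. If $\sigma=\infty$ there is nothing to prove. Otherwise $\sum r_ix_i$ has height $\sigma$ and $\sum(\lambda_i-r_i)x_i$ has height greater than $\sigma$. So $\sum\lambda_ix_i$ has height $\sigma$.

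Consequently, for $X\subseteq Y$ in $\mathcal C$, the coordinate projection $K\bar Y\to K\bar X$ is an $\infty$-map. Every finite-dimensional subspace lies in $K\bar Y$ for some $Y\in\mathcal C$ containing $X$. So each $K\bar X$ is split, and $G$ is block-separable.

*Closure under $\equiv_\infty$, and (1)⇒(2).* If $G\equiv_\infty H$, Theorem A gives a back-and-forth family of $\infty$-isomorphisms, closed under restriction. Let $\theta:A\to B$ be in this family, with $A$ split. Given a finite-dimensional $W\supseteq B$, extend $\theta$ to have range $W$ and transport a retraction. This shows that $B$ is split.

By this and symmetry, $\Sigma_\infty(G)=\Sigma_\infty(H)$, so all the $\hat w$ agree. If $G$ is block-separable, then so is $H$: pull a finite subset of $V(H)$ back to $V(G)$, enlarge it to a split subspace, and map that forward by an extension.

*(2)⇒(3).* We have $X\in\Sigma_\infty(G)$ exactly when $\hat w(X,G)\ge1$.

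*(3)⇒(1).* Proposition 7 gives $V(G)\equiv_\infty V(H)$. Apply Theorem A. ∎

### Proof of Theorem C(2)

Suppose the stated invariants agree. Let $\beta<\delta$ and $\alpha=\omega(\beta+1)<\delta$. Close the family given by Proposition 7 under restriction. By induction on $\gamma\le\beta$, it is contained in $J_\gamma$. So $V(G)\sim_\beta V(H)$, and part (1) gives $G\equiv^\delta H$. If $\delta=\kappa$, this implies $L_{\kappa\omega}$-equivalence, since formulas of $L_{\kappa\omega}$ have rank less than $\kappa$.

For the converses, the Ulm data were handled in Section 2. Fix $\alpha<\delta$, a finite-dimensional germ space $X$, and a basis $b=(b_1,\dots,b_n)$ of a lattice for $X$. Then $X\in\Sigma_\alpha(G)$ exactly when there is an $R$-independent tuple $x\in G^n$ with these two properties:

- For some $r\ne0$, $L_{p,\sigma}(x)=L_{p,\sigma}(rb)$ for all $p$ and all $\sigma\le\alpha$.
- For every finite tuple $y$ with $(x,y)$ independent, there are $t\neq0$ and a matrix $Q$ over $R$ such that $L_{p,\sigma}(tx,ty)\subseteq L_{p,\sigma}(tx,Qx)$ for all $p$ and all $\sigma\le\alpha$.

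The first says that $K\bar x$ is $\alpha$-isomorphic to $X$. The second says that $K\bar x$ is $\alpha$-split.

By Lemma 2, this is expressed by a sentence of rank at most $\alpha+\omega+n<\omega(\alpha+2)<\delta$, with at most $|R|+|\alpha|$ subformulas. So it is preserved by $\equiv^\delta$. When $\delta=\kappa>|R|$, it is also preserved by $L_{\kappa\omega}$-equivalence. ∎

### Proof of Corollary D

(1) The groups $G$ and $tG$ have the same Ulm invariants, and $V(G\oplus T)=V(G)$. The same holds for $H$. Apply Theorem A first to $G\oplus T$ and $H\oplus T'$, and then to $G$ and $H$.

(2) Regard $G\subseteq V(G)$ and $H\subseteq V(H)$. We claim that a linear map $\theta:A\to B$ is an $\infty$-map exactly when $\theta(G\cap A)\subseteq H$.

Suppose $\theta$ has a contractive lift on $F$, and let $x\in G\cap A$ with $rx\in F$, $r\ne0$. By Lemma 1(b), $\theta(rx)$ is divisible in $H$ by every prime power dividing $r$. So $\theta(x)\in H$. Conversely, a homomorphism $G\cap A\to H$ restricts to a contractive lift. Indeed, $G/(G\cap A)$ is torsion-free, so heights in $O_p\otimes(G\cap A)$ equal heights in $\hat G_p$.

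A split subspace $A$ lies in the span of a finite subsum of $G$. By the claim, $G\cap A$ is a summand of that subsum, and hence of $G$. Conversely, summands of finite rank span split subspaces. So $\Sigma_\infty(G)$ is the set of isomorphism types of summands of finite rank. The Ulm invariants vanish, and Theorem B applies.

(3) If $G$ is a summand of $H$, its Ulm invariants are at most those of $H$. Composing retractions with the projection $H\to G$ shows that $\Sigma_\infty(G)\subseteq\Sigma_\infty(H)$. By symmetry all the invariants agree, and Theorem B applies. ∎

## 6. Comparison with the theorem of Jacoby and Loth

**Recovering their classification.** Let $R=\mathbb Z_{(p)}$, and let $\mathcal C$ be a partial decomposition basis of $G$. For $X\in\mathcal C$, the split subspace $K\bar X$ is the direct sum of the lines $K\bar x$ with $x\in X$. Two such lines are $\infty$-isomorphic exactly when their generators have equivalent Ulm sequences. The endomorphism ring of a line is $R$ or $K$, so it is local.

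Any finitely many split subspaces are summands of a single $K\bar X$. By the Krull–Schmidt theorem, $\Sigma_\infty(G)$ therefore consists of the finite sums of lines in which each class $e$ of Ulm sequences occurs at most $\hat w(e,G)$ times. Here $\hat w(e,G)$ is the invariant of [JL1]. So Theorem B specializes to the classification in [JL1, Theorem 4.7].

**The new class is strictly larger, and the completions are needed.** Keep $R=\mathbb Z_{(p)}$, and fix an irrational $\pi\in O=O_p$. Define two $O$-modules, each with a distinguished element $z$.

- $M_0$ is the field of fractions of $O$, with $z=1$.
- $M_1$ has generators $z,c_1,c_2,\dots$ and relations $p^nc_n=z$.

In $M_1$ the element $z$ has infinite order, as the map $c_n\mapsto p^{-n}$ to $M_0$ shows. Also $p^\omega M_1=Oz$, because $M_1/Oz\cong\bigoplus_nO/p^nO$. So $M_1$ is reduced.

In $N_i=O\oplus M_i$ put $x=(1,0)$ and $y=(\pi,z)$. Let $G_i$ consist of the $g\in N_i$ such that $rg\in Rx+Ry$ for some $0\neq r\in R$. This is a countable $R$-module of rank two. Since $N_i/G_i$ is torsion-free, heights in $G_i$ equal heights in $N_i$. So in both modules
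$$|rx+sy|=v_p(r+s\pi)\qquad(r,s\in R),$$
and this is finite unless $r=s=0$.

Any two independent elements have nonzero multiples in $Rx+Ry$ of equal height. By the displayed formula, some combination of these multiples with unit coefficients has larger height. Hence neither $G=G_0\oplus tG_1$ nor $H=G_1$ has a partial decomposition basis. Both are block-separable, since they have finite rank.

The modules $G$ and $H$ have isomorphic torsion submodules, and the same ordinary heights on the full-rank free submodule $Rx+Ry$. Nevertheless, they are not isomorphic. In the torsion-free module $\hat G_0$, the nonzero element $1\otimes y-\pi\otimes x$ is divisible by every $p^n$, so it has height $\infty$. On the other hand, the natural map $\hat H\to N_1$ has torsion kernel and reduced target. So every element of $\hat H$ of height $\infty$ is torsion.

As $G$ and $H$ are countable, $G\not\equiv_\infty H$. Theorems A and B would therefore be false if germs were defined with coefficients in $R$ instead of $O_p$.
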